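\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}

\title{Squares in Lucas sequences beyond the twelfth term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For coprime non-zero integers $P,Q$, let $U_n(P,Q)$ be the Lucas sequence with $U_0=0$, $U_1=1$, $U_n=PU_{n-1}-QU_{n-2}$. Bremner and Tzanakis found all its square values with $8\le n\le 12$, and with $n\ge 8$ a power of $2$. Let $p\ge 11$ be a prime such that $2$ is inert in $\Q(\zeta_p)^+$, the class number of $\Q(\zeta_p)$ is odd, and $p\not\equiv 7 \pmod{24}$. We prove that no non-degenerate sequence has a square term at an index divisible by $p$. This settles all multiples of $11,13,19,23,37,47,53,\dots$. We also show that the indices at which some non-degenerate sequence has a square term have density zero.
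\end{abstract}
Keywords: Lucas sequence, squares, cyclotomic fields, $2$-descent

\section{Introduction}

Two coprime integers $P,Q$ determine the Lucas sequence
\[
U_0=0,\quad U_1=1,\quad U_n=PU_{n-1}-QU_{n-2}\quad(n\ge2).
\]
We call $(P,Q)$ \emph{non-degenerate} if $PQ\ne0$ and $(P,Q)\neq(\pm1,1),(\pm2,1)$. Equivalently, the roots $\alpha,\beta$ of $X^2-PX+Q$ are non-zero and $\alpha/\beta$ is not a root of unity. We write $\Box$ for the square of a non-zero integer, and consider the equation $U_n(P,Q)=\Box$ with both $P$ and $Q$ unknown.

Cohn~\cite{Co} solved it for the Fibonacci numbers. Rotkiewicz~\cite{Ro}, Ribenboim and McDaniel~\cite{RM1,RM2} and Granville~\cite{Gr2} used Jacobi symbols to obtain results for general $n$, assuming congruence conditions on $P,Q$ and that $P^2-4Q>0$. Balestrieri~\cite{Ba} lists some obstructions modulo $4$, and Walsh~\cite{Wal} has partial results when $\alpha,\beta$ are rational. For unrestricted $P,Q$, Bremner and Tzanakis~\cite{BT1,BT2} showed that there are infinitely many solutions for each $n=2,\dots,7$, and that the only non-degenerate ones with $8\le n\le12$ are $U_8(1,-4)=21^2$, $U_8(4,-17)=620^2$ and $U_{12}(1,-1)=12^2$. In~\cite{BT3} they excluded $n=2^e$, $e\ge4$. To our knowledge no other index above $12$ has been settled. For a prime index $p$, the problem is that of finding the rational points on a curve of genus about $p/4$.

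Section~\ref{sec:p} treats $U_p=\pm\Box,\pm p\Box$ by an argument that is uniform in $p$ and needs no machine computation. As in the case $n=11$ of~\cite{BT2}, we factor $U_p$ over the real cyclotomic field, use the signs of the factors, and pass to elliptic curves. We do not determine any Mordell--Weil group. Instead, two solutions that are $2$-adically close give a point which we halve repeatedly, until a trace condition or quadratic reciprocity is violated. The idea of repeated halving comes from the Selmer group Chabauty method of Poonen and Stoll~\cite{PS,St}, which goes back to McCallum. Stoll~\cite{St} also uses an odd class number to control it. Section~\ref{sec:n} passes from $p$ to its multiples, and proves a density statement by the argument that Granville~\cite{Gr1} and Heath-Brown~\cite{HB} applied to Fermat's equation.

Call a prime $p\ge11$ \emph{admissible} if
\begin{enumerate}
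\item[(A1)] $2$ generates the group $G=(\Z/p\Z)^*/\{\pm1\}$;
\item[(A2)] the class number of $\Q(\zeta_p)$ is odd;
\item[(A3)] $p\not\equiv7\pmod{24}$.
\end{enumerate}
Below $200$, condition (A2) fails only for $29,113,163,197$ (see~\cite{Ste} and the tables in~\cite{Wa}). So the admissible primes below $200$ are
\begin{gather*}
11,\ 13,\ 19,\ 23,\ 37,\ 47,\ 53,\ 59,\ 61,\ 67,\ 71,\ 83,\\
101,\ 107,\ 131,\ 139,\ 149,\ 167,\ 173,\ 179,\ 181,\ 191.
\end{gather*}
More than a third of all integers are divisible by one of these. Every prime $p=2q+1$ with $q\ge5$ prime satisfies (A1) and (A3), and is conjectured to satisfy (A2); see~\cite{Ste}.

\begin{theorem}\label{main}
{\rm(i)} If $n\ge1$ is divisible by an admissible prime, then $U_n(P,Q)\ne\Box$ for every non-degenerate pair $(P,Q)$.

{\rm(ii)} The set of $n$ such that $U_n(P,Q)=\Box$ for some non-degenerate pair $(P,Q)$ has natural density zero.
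\end{theorem}

In particular, for $n$ as in (i), $(x^n-y^n)/(x-y)$ is not a square when $x,y$ are coprime non-zero integers with $x\ne\pm y$. One expects that no $n>12$ occurs at all, and we do not prove this. The smallest indices left open are $14$, $15$ and $17$. Nor do we know that there are infinitely many admissible primes.

\section{Solution of $U_p(P,Q)=\pm\Box,\ \pm p\Box$}\label{sec:p}

Throughout this section $p$ is admissible. Condition (A1) excludes $p\equiv1\pmod 8$, so
\[
p\equiv\pm3\pmod 8\qquad\text{or}\qquad p\equiv23\pmod{24}.
\]
A coprime pair $(P,Q)$ is a \emph{solution of the first kind} if $U_p(P,Q)=\pm\Box$, and \emph{of the second kind} if $U_p(P,Q)=\pm p\Box$. We allow degenerate pairs here: $(1,0)$, $(0,1)$, $(1,1)$ are of the first kind, and $(2,1)$ is of the second. Our object is the following result.

\begin{theorem}\label{prime}
In a non-degenerate solution, $P$ is odd and one of the following holds:
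\begin{enumerate}
\item[\rm(a)] $Q\equiv2\pmod4$;
\item[\rm(b)] $Q\equiv4\pmod8$, and the solution is of the second kind;
\item[\rm(c)] $Q\equiv3\pmod4$, and the solution is of the second kind.
\end{enumerate}
Two solutions as in {\rm(c)} whose values of $Q$ agree modulo $8$ have the same $P^2/Q$.
\end{theorem}

Case (a) does occur, since $U_{13}(1,2)=-1$. After preparing the field, we give one construction that applies to any two solutions which are close modulo $8$, and then go through the residue classes of $P$ and $Q$.

\subsection{The field $K$}

Let $\zeta=\zeta_p$, $d=(p-1)/2\ge5$, $\theta_j=\zeta^j+\zeta^{-j}$ for $j\in G$, and $\theta=\theta_1$. We work in $K=\Q(\theta)$, with ring of integers $\mathcal O$, unit group $E$ and automorphisms $\sigma_j:\theta\mapsto\theta_j$. The prime $\fp=(2-\theta)$ above $p$ is totally ramified. The units $\xi_j=(\zeta^j-\zeta^{-j})/(\zeta-\zeta^{-1})$, $p\nmid j$, satisfy
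\begin{equation}\label{xi}
\theta_j=\xi_{2j}/\xi_j,\qquad 1+\theta_{2j}=\xi_{3j}/\xi_j,\qquad
\theta_{2i}-\theta_{2j}=(\theta^2-4)\,\xi_{i+j}\,\xi_{i-j}.
\end{equation}
Hence $\theta_j$ and $1\pm\theta_j$ are units, $w_j:=2+\theta_j=\theta_{j/2}^2$ is the square of a unit, and $\theta_i-\theta_j$ generates $\fp$ for $i\ne j$ in $G$.

The real embeddings are $\theta_j\mapsto2\cos2\pi jt$, for $t=1/p,\dots,d/p$. Let $\nu(a,b)$ be the number of these $t$ with $a<t<b$.

By (A1), $2$ is inert in $K$, and $\sigma_2$ acts on the field $F=\mathcal O/2\mathcal O$ by squaring. The trace $\Tr:F\to\F_2$ satisfies $\Tr x^2=\Tr x$ and $\Tr\theta_j=1$. An element of $K$ is \emph{odd} if its valuation at $2$ is zero, and we use the same letter for its image in $F$. For odd $u$ define $\la(u)\in F$ by
\[
u\equiv v^2\bigl(1+2\la(u)\bigr)\pmod4,\qquad\text{where } v^2\equiv u\pmod 2 .
\]
Then $\la$ is a $G$-equivariant homomorphism whose kernel consists of the squares modulo $4$. The congruences $\theta\equiv w_1+2$, $(2-\theta)w_1\equiv-\theta^2$ and $1+\theta_2\equiv(1+\theta)^2+2(1+\theta)$ modulo $4$ give
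\begin{equation}\label{values}
\la(-1)=\la(2-\theta)=1,\qquad\la(\theta)=\frac1\theta,\qquad
\la(1+\theta_2)=\la(1+\theta)^2=\frac1{1+\theta}.
\end{equation}
If $u$, $u'$ and $u+u'$ are odd, the definition gives
\[
(u+u')\la(u+u')=u\la(u)+u'\la(u')+\sqrt{uu'}\quad\text{in }F.
\]
Suppose that $\rho\equiv\rho'\equiv1\pmod2$ and that $\ep=(\rho^2-\rho'^2)/4$ is odd. Take $u=(\rho+\rho')/2$ and $u'=x=(\rho-\rho')/2$, so that $u+u'=\rho$ and $uu'=\ep$. We obtain, in $F$,
\begin{equation}\label{sum}
x^2+x=\ep,\qquad \la\Bigl(\frac{\rho+\rho'}2\Bigr)=\la(\rho)+x\la(\ep)+\sqrt\ep .
\end{equation}

The Hilbert symbol at $2$ of odd elements is $(u,u')_2=(-1)^{\Tr(\la(u)\la(u'))}$. This standard formula follows from the identity $(1-a,1-b)_2=(1-ab,-a(1-a)(1-b))_2$, with $a,b$ divisible by $2$. So if $\delta$ is odd and has even valuation at every prime, and $\eta\in E$, then Hilbert reciprocity reads
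\begin{equation}\label{rec}
\Tr\bigl(\la(\delta)\la(\eta)\bigr)\equiv\#\{\text{real embeddings with }\delta<0,\ \eta<0\}\pmod2 .
\end{equation}

\begin{lemma}\label{sq}
Let $\delta\in K$ be odd, with even valuation at every prime other than $\fp$.
\begin{enumerate}
\item[\rm(i)] If $\la(\delta)=0$, then either $\delta$ is a square, or $\delta$ is totally negative and has odd valuation at $\fp$.
\item[\rm(ii)] The map $\la:E/E^2\to F$ is bijective. The rule $\xi_i/\xi_j\mapsto[i]+[j]$ identifies $E/{\pm E^2}$ with the augmentation ideal of $\F_2[G]$.
\item[\rm(iii)] If $\delta$ is totally positive and has even valuation at $\fp$, it is a square.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\fp$ ramifies in $\Q(\zeta)/K$, the extension $\Q(\zeta,\sqrt\delta)/\Q(\zeta)$ is unramified everywhere. By (A2) it is trivial. So $\delta$ or $(\theta^2-4)\delta$ is a square in $K$.

(ii) The map is injective by (i), and both groups have order $2^d$. The units $-1,\xi_2,\dots,\xi_d$ generate a subgroup of $E$ whose index is the class number of $K$ \cite[Theorem 8.2]{Wa}. This is odd by (A2), so they form a basis of $E/E^2$.

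(iii) By \eqref{rec} and (ii), $\la(\delta)=0$. Now apply (i).
\end{proof}

\begin{lemma}\label{traces}
Put $y_j=1/(1+\theta_j)$ and $s_j=1/\theta_j$.
\begin{enumerate}
\item[\rm(i)] We have $\Tr(y_1y_2)=0$, and $\Tr(y_1y_g)=1$ for some $g\in G\setminus\{1,2\}$.
\item[\rm(ii)] There are distinct $i,j,k,l\in G$ with $\Tr\bigl((s_i+s_j)(s_k+s_l)\bigr)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The trace form on $F$ is non-degenerate, so a subspace on which it vanishes identically has dimension at most $d/2$.

(i) By \eqref{values} and \eqref{rec}, $\Tr(y_1y_g)$ counts modulo $2$ the embeddings with $\theta_1<-1$ and $\theta_g<-1$. For $g=1,2,4$ the counts are $\nu(\frac13,\frac12)$, $0$ and $\nu(\frac13,\frac5{12})$. The last is odd for $p\equiv5,11,13,19\pmod{24}$, and then we take $g=4$.

If $p\equiv23\pmod{24}$, then $\nu(\frac13,\frac12)$ is even. Were there no suitable $g$, the trace form would vanish on the span of the $y_j$. By \eqref{xi}, \eqref{values} and Lemma~\ref{sq}(ii), this span has dimension at least that of the span of the $[3j]+[j]$, namely $d-[G:\langle3\rangle]$. This is at least $2d/3$, because $3$ has order at least $3$ in $G$. So we have a contradiction.

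(ii) The function $f(i,j)=\Tr(s_is_j)$ is $G$-invariant, and counts modulo $2$ the embeddings with $\theta_i<0$ and $\theta_j<0$. Suppose that (ii) fails. Then $f(i,k)+f(j,k)$ is independent of $k\notin\{i,j\}$. These values sum to zero around every triangle, so they have the form $\phi(i)+\phi(j)$. Then $f(i,k)+\phi(i)+\phi(k)$ is symmetric and independent of $i\ne k$, hence constant. Thus
\begin{equation}\label{cob}
f(i,j)=\phi(i)+\phi(j)+c\qquad(i\ne j).
\end{equation}
If $p\equiv\pm3\pmod8$, summing \eqref{cob} around the triangle $1,2,4$ gives $c=f(1,4)=\nu(\frac5{16},\frac7{16})$. This is odd, and so is $f(1,1)=\nu(\frac14,\frac12)$. If $p\equiv23\pmod{24}$, then $d$ is odd, and summing over all pairs $(j,3j)$ gives $c=f(1,3)=\nu(\frac5{12},\frac12)$. This is even, and so is $\nu(\frac14,\frac12)$. In both cases \eqref{cob} also holds for $i=j$, so the trace form vanishes on the span of the $s_i+s_j$.

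By (A1) and \eqref{xi}, the $\theta_j$ generate $E/{\pm E^2}$. Hence $1$ and the $s_j=\la(\theta_j)$ span $F$, and the $s_i+s_j$ span a space of dimension at least $d-2>d/2$. This is a contradiction.
\end{proof}

\subsection{Descent on an elliptic curve}

Adjoin to $G$ an extra index $0$, with $w_0=0$, and put $L_j=P^2-w_jQ$. Then
\[
U_p(P,Q)=\prod_{j\in G}L_j,\qquad L_0=P^2 .
\]
Let $(P,Q)$ be a solution and $j\in G$. Then $L_j$ is odd, since $\theta_j\notin\F_2$. A prime other than $\fp$ divides at most one factor of the product, so $L_j$ has even valuation away from $\fp$. From $L_j=(P^2-4Q)+(2-\theta_j)Q$ we see that its valuation at $\fp$ is at most $1$. It is therefore $0$ for the first kind and $1$ for the second.

\begin{proposition}
Let $(P,Q)$, $(P',Q')$ be solutions, with factors $L_j$, $L_j'$, such that $\Delta=P^2Q'-P'^2Q$ is a non-zero multiple of $8$. Let $i,j,k,l$ be distinct elements of $G\cup\{0\}$. If one of them is $0$, assume that $P,P'$ are odd and that the solutions are of the same kind. Put $W=L'_iL'_jL'_kL'_l$ and
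\begin{gather*}
\ep_{12}=\frac{(w_i-w_l)(w_j-w_k)}W,\qquad
\ep_{13}=\frac{(w_i-w_k)(w_j-w_l)}W,\\
\ep_{23}=\frac{(w_i-w_j)(w_k-w_l)}W.
\end{gather*}
Then there are $r_1,r_2,r_3\in K$ with
\[
r_a^2-r_b^2=\ep_{ab}\quad(a<b),\qquad 2r_a\equiv1\pmod2 .
\]
In particular $\Tr\ep_{ab}=0$. If $i,j,k,l\in G$, then $(r_1+r_2)(r_1+r_3)$ has even valuation at every prime.
\end{proposition}

\begin{proof}
The $\ep_{ab}$ are odd. At each prime $\fq\ne\fp$ they have a common even valuation. The same holds at $\fp$ if $i,j,k,l\in G$. Put $\ep_{ba}=-\ep_{ab}$. Say that a triple in $K$ has \emph{level} $e$ if $r_a^2-r_b^2=\ep_{ab}$ and $2^er_a\equiv1\pmod 2$ for all $a\ne b$.

\smallskip
\emph{A first triple.} For $h\in\{i,j,k,l\}$ put $u_h=L_h/L'_h$. As $\Delta$ is even, $(P,Q)\equiv(P',Q')\pmod2$, so $u_h\equiv1\pmod2$. Also
\[
u_h-u_{h'}=\frac{\Delta\,(w_h-w_{h'})}{L'_hL'_{h'}} .
\]
Thus $u_h/u_i\equiv1\pmod8$. By our hypotheses this quotient has even valuation at every prime, including $\fp$. Lemma~\ref{sq}(i) gives $u_h=u_i\ga_h^2$. Since there is only one prime above $2$, we may choose the sign of $\ga_h$ so that $\ga_h\equiv1\pmod4$. Define
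\[
r_1=\frac{u_i(\ga_i\ga_j+\ga_k\ga_l)}\Delta,\quad
r_2=\frac{u_i(\ga_i\ga_k+\ga_j\ga_l)}\Delta,\quad
r_3=\frac{u_i(\ga_i\ga_l+\ga_j\ga_k)}\Delta .
\]
Then $r_1^2-r_2^2=(u_i-u_l)(u_j-u_k)/\Delta^2=\ep_{12}$, and similarly for the other differences. This triple has level $v_2(\Delta)-1\ge2$.

\smallskip
\emph{Valuations.} For a triple of any level, and $\{a,b,c\}=\{1,2,3\}$, put
\[
\delta_a=(r_a+r_b)(r_a+r_c).
\]
Then $\delta_a-\delta_b=\ep_{ab}$, and $\delta_1\delta_2\delta_3$ is a square. (Replacing $X=r_1^2$ by $\delta_1$ halves a point on $Y^2=X(X-\ep_{12})(X-\ep_{13})$.) Let $v$ be the valuation at a prime not dividing $2$ at which all $\ep_{ab}$ have valuation $2\kappa$. If $v(r_a)\ge\kappa$, then both $r_a\pm r_b$ have valuation at least $\kappa$, hence exactly $\kappa$. If $v(r_a)<\kappa$, then $v(r_b)=v(r_a)$, and $v(r_a+r_b)$ is $v(r_a)$ or $2\kappa-v(r_a)$. The same applies with $c$ in place of $b$, so $v(\delta_a)$ is even in both cases.

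\smallskip
\emph{Lowering the level.} Take a triple of level $e\ge2$. Then $(r_b/r_1)^2\equiv1\pmod{16}$, so after changing signs we have $r_b/r_1\equiv1\pmod8$. It follows that
\[
4^{e-1}\delta_a\equiv(2^er_a)^2\pmod4 .
\]
By Lemma~\ref{sq}(i), each $\delta_a$ is a square, or is totally negative with odd valuation at $\fp$. The second alternative is excluded if $i,j,k,l\in G$.

Suppose instead that one index is $0$, and that not all $\delta_a$ are squares. Then exactly two of them, say $\delta_b$ and $\delta_c$, are totally negative. At each real embedding, the $\delta$ belonging to the largest of $r_1^2,r_2^2,r_3^2$ is positive. So $r_a^2$ is always the largest, and $\ep_{ab}/\ep_{ac}$ is totally positive. Up to sign and squares of units, this quotient is $(\theta_{2A}-\theta_{2B})/(\theta_{2A}-\theta_{2C})$ with $A,B,C$ distinct in $G$. By Lemma~\ref{sq} and \eqref{xi}, the pairs $\{A+B,A-B\}$ and $\{A+C,A-C\}$ coincide in $G$. Comparing sums of squares gives $B^2\equiv C^2\pmod p$, which is false.

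Hence the $\delta_a$ are squares, and their square roots form a triple of level $e-1$. By induction we reach level $1$. Then \eqref{sum}, with $\rho=2r_a$ and $\rho'=2r_b$, shows that $\Tr\ep_{ab}=0$ and that $r_a+r_b$ is odd. With the paragraph on valuations, this also proves the last assertion.
\end{proof}

\subsection{$P$ even}

Let $(P,Q)$ be a non-degenerate solution with $P$ even. Take $(P',Q')=(0,1)$ if $4\mid P$, and $(P',Q')=(2,1)$ otherwise. Then $\Delta$ is $P^2$ or $P^2-4Q$ respectively, a non-zero multiple of $8$, and $L'_h\equiv\theta_h\pmod2$. With $i,j,k,l$ as in Lemma~\ref{traces}(ii), we have $\ep_{23}=(s_i+s_j)(s_k+s_l)$ in $F$. This has trace $1$, contrary to the Proposition.

\subsection{$Q\equiv0\pmod4$}

For $P$ odd and $Q$ even we have
\begin{equation}\label{cong}
U_p\equiv P^{p-1}-(p-2)P^{p-3}Q\pmod{Q^2}.
\end{equation}
If $Q\equiv4\pmod8$, then $U_p\equiv5\pmod8$, so a solution must be of the second kind.

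Suppose that $8\mid Q$ and $Q\neq0$. Apply the Proposition with $(P',Q')=(1,0)$ and $(i,j,k,l)=(1,2,3,4)$. Here $W=1$ and
\[
\ep_{12}=(\theta-2)^2(\theta^2+\theta-1)^2(\theta+1),\qquad
\ep_{13}=(\theta^2-4)^2\,\theta(\theta^2-1).
\]
Put $\delta=(r_1+r_2)(r_1+r_3)$ and $\mu=\la(1-\theta)$. At an embedding with $\theta>1$, both $\ep_{12}$ and $\ep_{13}$ are positive. There $|r_1|$ exceeds $|r_2|$ and $|r_3|$, so $\delta>0$. By \eqref{rec},
\begin{equation}\label{zero}
\Tr\bigl(\la(\delta)\mu\bigr)=0 .
\end{equation}

We now compute this trace directly. Let $x,z\in F$ be the images of $r_1-r_3$ and $r_2-r_3$. By \eqref{sum},
\[
x^2+x=\ep_{13}=\theta^5(1+\theta)^2,\qquad z^2+z=\ep_{12}+\ep_{13}=\theta^6+\theta^4+\theta^3+\theta^2,
\]
\[
\la(\delta)=x\,\la\bigl(\theta(\theta-1)\bigr)+z\,\la(1+\theta)+\sqrt{z^2+z}.
\]
Thus $z$ is $\theta^3+\theta^2$ or $\theta^3+\theta^2+1$. The choice does not affect $\Tr(\la(\delta)\mu)$, by \eqref{rec}, since $1+\theta$ and $1-\theta$ are never both negative. We take the first value.

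Write $\Phi=\theta^2+\theta+1$. From \eqref{values} and $(1-\theta)(1+\theta)=-(1+\theta_2)$ we get $\mu^2=\Phi/(1+\theta)^2$. Squaring both sides then verifies the identity
\[
\la\bigl(\theta(\theta-1)\bigr)\mu=\Bigl(\frac1\theta+\mu+1\Bigr)\mu=h+h^2,
\qquad\text{where } h^2=\frac{\Phi}{\theta(1+\theta)^2}.
\]
So the first term of $\la(\delta)$ contributes
\[
\Tr\bigl(x(h+h^2)\bigr)=\Tr\bigl((x^2+x)h^2\bigr)=\Tr(\theta^4\Phi).
\]
After squaring inside the trace, the other two terms contribute
\[
\Tr\Bigl(\Bigl(\frac{z^2}{1+\theta}+z^2+z\Bigr)\mu^2\Bigr)
=\Tr\bigl(\theta^2(1+\theta)^2\Phi\mu^2\bigr)=\Tr(\theta^2\Phi^2).
\]
The total is $\Tr(\theta^5+\theta^2)=\Tr(\theta_5+\theta_3+\theta_2)=1$, which contradicts \eqref{zero}.

\subsection{$P$ and $Q$ odd}

First we determine the kind of a solution. If $L_1=P^2-(2+\theta)Q$ is negative at some embedding, then $Q>0$ and $L_1$ decreases with $\theta$. So $L_1$ cannot have the sign of $\theta+1$ at every embedding, nor that of $\theta-1$. Apply Lemma~\ref{sq}(i) as follows.
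\begin{itemize}
\item If $Q\equiv1\pmod4$, then $-L_1/(1+\theta)$ is congruent to $1$ modulo $4$ and is not totally negative. So it is a square, and the solution is of the first kind.
\item If $Q\equiv3\pmod4$, then $L_1/(\theta-1)$ is congruent to $1$ modulo $4$ and is not totally positive. So its valuation at $\fp$ is odd, and the solution is of the second kind.
\end{itemize}

\subsubsection{Two solutions in one class modulo $8$}

Let $(P,Q)$, $(P',Q')$ be solutions with all four entries odd and $Q\equiv Q'\pmod8$. They are of the same kind, and $8\mid\Delta$. If $\Delta\ne0$, apply the Proposition with $(i,j,k,l)=(0,1,2,g)$, where $g$ is as in Lemma~\ref{traces}(i). In $F$ we have $\ep_{23}=(1+y_1)(y_2+y_g)$. This has trace $1$, a contradiction. Hence $P^2/Q=P'^2/Q'$.

This proves the last statement of Theorem~\ref{prime}. Taking $(P',Q')=(1,1)$ shows also that no non-degenerate solution has $Q\equiv1\pmod8$.

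\subsubsection{$Q\equiv5\pmod8$}

Put $R=P^2-Q\equiv4\pmod8$. We have seen that
\[
-L_1/(1+\theta)=Q-Ry_1=\ga^2
\]
for some $\ga\in\mathcal O$, which is prime to $\fp$ and congruent to $1$ modulo $2$. Put
\[
\ga_j=\sigma_j\ga,\qquad b_{i,j}=\frac{\ga_i+\ga_j}2,\qquad Z=b_{1,2}\,b_{2,4}\,b_{4,8}\,b_{1,8}.
\]
For $i\ne j$, the number $(\ga_i^2-\ga_j^2)/4=(R/4)(y_j-y_i)$ generates the ideal $(R/4)\fp$. So $Z$ is odd, and is a unit at primes not dividing $pR$.

Let $\fq\nmid 2p$ be a prime dividing $R$. Then $\ga_j^2\equiv Q\not\equiv0\pmod\fq$. The valuation of $b_{i,j}$ is $0$ or $v_\fq(R)$, according as $\ga_i\equiv\ga_j$ or $\ga_i\equiv-\ga_j$. The second case occurs an even number of times around the cycle $1,2,4,8$, so $v_\fq(Z)$ is even. Finally, all $\ga_j$ are congruent modulo $\fp$, so $Z\equiv\ga^4$ is a square in the completion at $\fp$.

As $2-\theta$ is totally positive, the Hilbert symbol $(Z,2-\theta)$ is trivial at all places other than $2$, and hence at $2$ as well. By \eqref{values} this means $\Tr\la(Z)=0$. The first three factors of $Z$ are conjugate, so
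\begin{equation}\label{equal}
\Tr\la(b_{1,2})=\Tr\la(b_{1,8}).
\end{equation}

Let $x_g\in F$ be the image of $(\ga_1-\ga_g)/2$. Writing $\ga=1+2c$, we find in $F$ that
\[
x_2=c+c^2=\frac{\ga^2-1}4=1+y_1,\qquad x_8=x_2+x_2^2+x_2^4 .
\]
In particular $\Tr x_2=\Tr x_8=0$. By \eqref{values}, $x_g=\la(\eta_g)$ for $g=2,8$, where
\[
\eta_2=-(1+\theta_2),\qquad\eta_8=-(1+\theta_2)(1+\theta_4)(1+\theta_8).
\]
By \eqref{rec}, $\Tr x_2$ is congruent to the number of embeddings with $\theta>-1$, which is $\lfloor p/3\rfloor$. This number is therefore even, so $p\equiv1\pmod3$. Since $p$ is admissible, $p\equiv13$ or $19\pmod{24}$.

Let $e_g$ be the unit $(y_g-y_1)/(2-\theta)$. Then $(\ga_1^2-\ga_g^2)/4=(R/4)(2-\theta)e_g$, and $\la\bigl((R/4)(2-\theta)\bigr)\in\F_2$. Taking traces in \eqref{sum} and using $\Tr x_g=0$ gives
\[
\Tr\la(b_{1,g})=\Tr\la(\ga)+\Tr\bigl(\la(\eta_g)\la(e_g)\bigr)\qquad(g=2,8).
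\]
We evaluate the last term by \eqref{rec}. For $g=2$ it is zero, because $e_2=-1/\eta_2$. For $g=8$, the unit $\eta_8$ is negative exactly when $t$ lies in one of
\[
\Bigl(0,\frac1{24}\Bigr),\qquad\Bigl(\frac16,\frac5{24}\Bigr),\qquad
\Bigl(\frac7{24},\frac13\Bigr),\qquad\Bigl(\frac{11}{24},\frac12\Bigr).
\]
On the first interval $\theta_1>\theta_8>-1$, and on the last $\theta_1<-1<\theta_8$; so $e_8>0$ on both. On the two middle intervals $\theta_8<-1<\theta_1$, so $e_8<0$. The term is thus $\nu(\frac16,\frac5{24})+\nu(\frac7{24},\frac13)$, which is odd for $p\equiv13,19\pmod{24}$. This contradicts \eqref{equal}, and completes the proof of Theorem~\ref{prime}. \qed

\section{Solution of $U_n(P,Q)=\Box$, $p\mid n$}\label{sec:n}

Put $V_k=\alpha^k+\beta^k$. We use the following classical facts~\cite{Le}. The pair $(V_k,Q^k)$ is coprime, and is non-degenerate if $(P,Q)$ is. Moreover
\begin{equation}\label{gcd}
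U_{ks}=U_k\cdot U_s(V_k,Q^k),\qquad \gcd\bigl(U_k,\,U_{ks}/U_k\bigr)\mid s .
\end{equation}
A prime dividing $Q$ divides no $U_k$ with $k\ge1$. An odd prime $\ell\nmid Q$ divides $U_k$ exactly when its rank of apparition divides $k$. This rank exceeds $1$ and divides one of $\ell-1$, $\ell$, $\ell+1$.

Suppose that $(P,Q)$ is non-degenerate, $n=pm$ with $p$ prime, and $U_n=\Box$. Then \eqref{gcd} gives
\begin{equation}\label{red}
U_p(V_m,Q^m)=\pm\Box\ \text{ or }\ \pm p\Box .
\end{equation}

\subsection{$p$ admissible}

We apply Theorem~\ref{prime} to the solution $(V_m,Q^m)$, and exclude its three cases in turn.

In case (a), $m=1$, and \eqref{cong} gives $U_n\equiv3\pmod4$. This is impossible.

In case (b), the solution is of the second kind, so $m\ne1$. Hence $m=2$ and $Q\equiv2\pmod4$. The factor $V_2^2-w_2Q^2=V_2^2-\theta^2Q^2$ of $U_p(V_2,Q^2)$ is congruent to $1$ modulo $4$, and has odd valuation at $\fp$. By Lemma~\ref{sq}(i) it is totally negative, so $|V_2|<|\theta Q|$ at every embedding. Thus the factor $L_1=V_2-\theta Q$ of $U_p(P,Q)$ has the sign of $-\theta Q$ at every embedding.

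As $U_p(P,Q)$ is odd, \eqref{gcd} with $k=p$, $s=2$ shows that $U_p(P,Q)=\pm\Box$. So $L_1$ has even valuation at every prime, and one of $\pm\theta L_1$ is a square by Lemma~\ref{sq}(iii). But $\la(L_1)=\la(V_2)+\theta$, and $\la(V_2)\in\F_2$. Therefore $\theta+1/\theta\in\F_2$, which is impossible because $\theta$ has degree $d\ge5$ over $\F_2$.

In case (c), $Q$ and $m$ are odd. The solution is of the second kind and $U_n$ is a square, so $p\mid U_m$. The rank of apparition of $p$ divides $m$; being odd, it is at most $p$. So $m$ has an odd prime factor $\ell\le p$. Put $k=m/\ell$.

By \eqref{gcd}, $U_{pk}$ has even valuation at all primes other than $\ell$. By \eqref{gcd} again, $U_p(V_k,Q^k)$ has even valuation at all primes other than $\ell$ and $p$. If $\ell<p$, then $\ell\nmid U_p(V_k,Q^k)$, since the rank of apparition of $\ell$ cannot be $p>\ell+1$. Hence $(V_k,Q^k)$ is a second non-degenerate solution, and $Q^k\equiv Q^m\pmod8$. Theorem~\ref{prime} gives $V_k^2/Q^k=V_m^2/Q^m$, that is, $(\alpha/\beta)^k=(\alpha/\beta)^{\pm m}$. Then $\alpha/\beta$ is a root of unity, a contradiction. This proves Theorem~\ref{main}(i). \qed

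\subsection{$p\ge11$ arbitrary}

Bremner and Tzanakis \cite[Theorem 2.1]{BT3} deduce from Faltings' theorem that, for fixed $n_0\ge8$ and $k\ne0$, only finitely many coprime pairs satisfy $U_{n_0}=k\Box$. So for each prime $p\ge11$, equation \eqref{red} leaves finitely many possibilities for $(V_m,Q^m)$. This bounds $\max(|\alpha|,|\beta|)^m$ in terms of $p$.

For a non-degenerate pair we have $\max(|\alpha|,|\beta|)\ge\sqrt2$. This is clear if $|Q|\ge2$, and if $Q=\pm1$ the maximum is at least $(1+\sqrt5)/2$. Hence $m$ is bounded in terms of $p$, and the set in Theorem~\ref{main}(ii) contains only finitely many multiples of $p$. Its upper density is therefore at most $\prod_{11\le p\le X}(1-1/p)$ for every $X$. This product tends to $0$, which proves Theorem~\ref{main}(ii). \qed

\end{document}
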